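\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\PG}{\operatorname{PG}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The Kantor--Suetake planes]{A short proof of the characterization of the Kantor--Suetake flag-transitive planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spread, flag-transitive affine plane, quadratic form, determinant}

\begin{abstract}
Feng characterized the Kantor--Suetake planes among the flag-transitive affine planes of odd order and odd prime dimension $n$ over a large kernel $\F_q$. His proof depends on Menichetti's classification of semifields of prime dimension, which Nagy and Zhou have recently shown to be false for $n\ge5$. We give a short proof that uses no semifield theory: a component of the spread is read off from one linear factor of a symmetric determinant. The proof covers every odd $q$ when $n=3$, and every odd $q>2n^4$ in general. We also give short proofs of Feng's results on planes of even order and dimension three or four.
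\end{abstract}

\maketitle

\section{Introduction}

A \emph{spread} of a $2n$-dimensional vector space $V$ over $\F_q$ is a set $\cS$ of $q^n+1$ subspaces of dimension $n$, its \emph{components}, any two of which meet trivially. The cosets of the components are the lines of an affine plane on $V$. The additive endomorphisms of $V$ that map every component into itself form a field, the \emph{kernel}. Two spreads are \emph{isomorphic} if a semilinear bijection carries one to the other.

By a theorem of Wagner \cite{wagner}, every finite flag-transitive affine plane comes from a spread whose automorphism group is transitive on the components. Foulser \cite{foulser} showed that, apart from finitely many exceptions, a solvable group of this kind lies in $\Gamma L(1,q^{2n})$. Under a mild arithmetic condition it then contains a cyclic linear group with either one orbit or two equal orbits on the components, see \cite{ebert}. One speaks of \emph{$\cC$-planes} and \emph{$\cH$-planes} respectively. Kantor and Suetake \cite{kantor_odd,ks,suetake} constructed planes of both kinds in odd order. In dimension three there are no others, as was proved in a series of papers that includes \cite{belx,bcem}.

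The main result of Feng \cite[Theorems 3.11 and 3.12]{feng} extends this characterization to every odd prime dimension $n$, provided that $q\ge\nu(n)$. The threshold $\nu(n)$ is unspecified, except that $\nu(3)=0$. Feng passes from a component to a planar function and then to a commutative semifield. He identifies the semifield by Menichetti's classification \cite{meni1,meni2}, from which $\nu(n)$ is taken, and returns to the component by means of isotopy theorems of Albert and of Coulter and Henderson. The $\cH$-planes require a further calculation with semilinear maps. Nagy and Zhou \cite{nz} have now constructed counterexamples to Menichetti's classification in every prime dimension $n\ge5$, over arbitrarily large fields. Their semifields have no commutative isotopes and do not contradict Feng's conclusions, but the classification is no longer available for proving them.

In Section 3 we prove both of Feng's theorems directly, with $\nu(3)=0$ and $\nu(n)=2n^4+1$ for $n\ge5$. The norm from $\F_{q^{2n}}$ to $\F_{q^n}$, restricted to a component, gives $n$ symmetric matrices $G_j$ of rank at most two. The determinant of $\sum X_jG_j$ splits into linear factors, and the rank bound forces one factor to have at most two terms. A null vector of $\sum X_jG_j$ at a general zero of this factor then parametrizes the component. Besides linear algebra, we need only the standard results on rational points quoted in Section 2. In Section 4 we reprove the characterizations in even order \cite[Theorems 5.3 and 5.7]{feng}.

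The idea of studying the norm on a component, and its trace forms in even characteristic, is Feng's. The splitting of the determinant of a division algebra into linear factors is the starting point of Menichetti's work, and is also used in \cite{nz}. The relation between the gradient of a symmetric determinant and its null vector is classical, cf.\ \cite[Section 4.1]{dolgachev}. What we add is that this relation, together with the rank bound, determines the component.

\section{Preliminaries}

Let $n\ge2$, $F=\F_{q^n}$ and $E=\F_{q^{2n}}$, and let $\Tr$ be the trace from $F$ to $\F_q$. For $x,y\in E$ put
\[
\bar x=x^{q^n},\qquad N(x)=x\bar x,\qquad B(x,y)=x\bar y+\bar xy .
\]
Then $N$ is a quadratic form on the two-dimensional $F$-space $E$, its polar form is $B$, and $N(x)=0$ only for $x=0$. An \emph{$F$-line} is a subspace $\alpha F$ with $\alpha\in E^*$.

Fix $\beta\in E^*$ of order $(q^n+1)(q-1)$. Then $\la\beta\ra=\{z:N(z)\in\F_q^*\}$, and $N(\beta)$ generates $\F_q^*$. If $q$ is odd, $\la\beta^2\ra$ consists of the elements whose norm is a nonzero square in $\F_q$. In particular it contains $\F_q^*$ and all elements of norm $1$. An element of $\la\beta\ra\cap F$ has its square in $\F_q$, so
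\begin{equation}\label{eqn_cap}
\la\beta\ra\cap F=\F_q^*\qquad\text{if $n$ is odd.}
\end{equation}

We identify $z\in E^*$ with multiplication by $z$, so that $\Gamma L(1,q^{2n})=E^*\rtimes\Aut(E)$. Suppose that a group $G\le\Gamma L(1,q^{2n})$ permutes the components of a spread $\cS$ of $E$ transitively. We say that $\cS$ is of \emph{type $\cC$} if $G\cap E^*=\la\beta\ra$, and of \emph{type $\cH$} if $q$ is odd and $G\cap E^*=\la\beta^2\ra$. In \cite{feng}, $G$ is the full automorphism group of $\cS$, which we do not require. For $\alpha\in E^*$ the spread $\alpha\cS$ is isomorphic to $\cS$ and has the same type, with group $\alpha G\alpha^{-1}$. We may therefore rescale a component freely.

\begin{lemma}\label{lemma_basic}
Let $W$ be a component of a spread $\cS$ of type $\cC$ or $\cH$ with kernel $\F_q$.
\begin{enumerate}
\item $W$ is not an $F$-line, and $zW=W$ with $z\in E^*$ implies $z\in F$.
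\item If $x,y\in W$ and $N(x)=N(y)$, then $y=\pm x$.
\item If $q$ is odd, then $B(x,y)\ne0$ for all nonzero $x,y\in W$.
\item If $n$ is odd, then $G\cap E^*$ has one orbit on $\cS$ in type $\cC$, and two in type $\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $W$ were an $F$-line, then so would be all its images under $G$, and the kernel would contain $F$. If $zW=W$, then $W$ is a vector space over $\F_q(z)$, so the degree of this field over $\F_q$ divides $n$.

(2) We may assume that $x\ne0$. Then $z=y/x$ has norm $1$, so it lies in $G$. The components $zW$ and $W$ both contain $y$, hence coincide. Thus $z\in F$ and $z^2=N(z)=1$.

(3) If $B(x,y)=0$, then $N(x+y)=N(x-y)$, and (2) gives $x=0$ or $y=0$.

(4) By (1) and \eqref{eqn_cap}, every component has stabilizer $\F_q^*$ in $G\cap E^*$. The orbits therefore have length $q^n+1$ or $(q^n+1)/2$ respectively.
\end{proof}

We quote three results on rational points.

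\begin{thm}\label{thm_points}
\begin{enumerate}
\item \textup{(Chevalley, see \cite[Chapter 6]{ff})} A form over $\F_q$ of positive degree less than the number of variables has a nontrivial zero over $\F_q$.
\item \textup{(Cafure and Matera \cite[Theorem 5.4]{cm})} If $q>2d^4$, then an absolutely irreducible polynomial of degree $d$ over $\F_q$ has a zero over $\F_q$.
\item An absolutely irreducible projective plane cubic over $\F_q$ has an $\F_q$-rational point.
\end{enumerate}
\end{thm}

Part (2) is an explicit form of the Lang--Weil theorem. In (3), a smooth cubic has at least $q+1-2\sqrt q>0$ rational points by the Hasse--Weil bound, and a singular one has a unique singular point, which is rational.

From now on the subscripts of $X_0,\dots,X_{n-1}$ are read modulo $n$, as are the exponents $j$ in the automorphisms $t\mapsto t^{q^j}$ of $F$. Call $P\in F[X_0,\dots,X_{n-1}]$ \emph{invariant} if it is unchanged when its coefficients are raised to the $q$-th power and each $X_j$ is replaced by $X_{j+1}$.

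\begin{lemma}\label{lemma_split}
Let $n$ be prime, with $n=3$ or $q>2n^4$. Let $P$ be an invariant form of degree $n$ such that $P(t,t^q,\dots,t^{q^{n-1}})\ne0$ for all $t\in F^*$. Then $P$ is a product of $n$ pairwise nonproportional linear forms over $F$.
\end{lemma}
\begin{proof}
Take a basis $e_1,\dots,e_n$ of $F$ over $\F_q$. The substitution $X_j=\sum_m e_m^{q^j}Y_m$ is invertible over $F$, see \cite[Lemma 3.51]{ff}. It turns $P$ into a form $f\in\F_q[Y_1,\dots,Y_n]$ with no nontrivial zero over $\F_q$. By Theorem \ref{thm_points}(1), $f$ is irreducible over $\F_q$. Hence it is a product of $d$ distinct conjugate absolutely irreducible forms defined over $\F_{q^d}$, for some $d\mid n$. The case $d=1$ is excluded by Theorem \ref{thm_points}(3) if $n=3$, and otherwise by Theorem \ref{thm_points}(2) applied to $f(1,Y_2,\dots,Y_n)$. So $d=n$.
\end{proof}

Finally we record a way of producing elements of an $\F_q$-subspace $W\le E$ with basis $w_1,\dots,w_n$. For a column vector $v\in F^n$ define
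\begin{equation}\label{eqn_z}
z_j=\sum_{r=1}^n v_r^{q^{-j}}w_r\in E,\qquad j\in\Z/n\Z .
\end{equation}
Then
\begin{equation}\label{eqn_trace}
\sum_j z_j\,t^{q^{-j}}=\sum_{r=1}^n\Tr(tv_r)\,w_r\in W\qquad\text{for all }t\in F.
\end{equation}

\section{A determinant approach to $\cC$-planes and $\cH$-planes}

Throughout this section, $q$ is odd, $n$ is an odd prime, and either $n=3$ or $q>2n^4$. For $1\le k\le n-1$ and $\delta\in E$ with $\delta^{q^n-1}=-1$, put
\[
W_{\delta,k}=\{x+\delta x^{q^k}:x\in F\}.
\]
Note that $\gcd(k,n)=1$, and that $W_{\delta,k}$ has dimension $n$ because $\delta\notin F$.

\begin{lemma}\label{lemma_key}
Let $W$ be an $n$-dimensional $\F_q$-subspace of $E$ such that $B(x,y)\ne0$ for all nonzero $x,y\in W$. Then $W$ is an $F$-line, or $W=\alpha W_{\delta,k}$ for some $\alpha\in E^*$ and some $\delta,k$ as above.
\end{lemma}
\begin{proof}
Take a basis $w_1,\dots,w_n$ of $W$, and define
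\[
G_j=\bigl(B(w_r,w_s)^{q^j}\bigr)_{1\le r,s\le n},\qquad
\Delta=\det\Bigl(\sum_{j=0}^{n-1}X_jG_j\Bigr).
\]
For nonzero $x\in W$, the $\F_q$-linear map $y\mapsto B(x,y)$ from $W$ to $F$ is injective, hence bijective. So for $t\in F^*$ the bilinear form $\Tr(tB(x,y))$ on $W$ is nondegenerate. Its determinant is $\Delta(t,t^q,\dots,t^{q^{n-1}})$. Since $\Delta$ is invariant, Lemma \ref{lemma_split} shows that it is a product of $n$ pairwise nonproportional linear forms over $F$.

The matrix $G_0$ is the Gram matrix of $n$ vectors in a two-dimensional $F$-space. Hence $G_0$ and its conjugates $G_j$ have rank at most $2$, and $\Delta$ has degree at most $2$ in each variable. Each of the $n$ variables thus occurs in at most two of the $n$ factors, so some factor $\lambda=\sum_jc_jX_j$ has at most two terms. Write $\Delta=\lambda R$.

Choose $a\in F^n$ with $\lambda(a)=0$ and $R(a)\ne0$. If $\lambda$ has two terms, we require in addition that $a_j\ne0$ for one chosen index $j$ with $c_j\ne0$. This is possible because we are avoiding at most $n<|F|$ proper subspaces of the hyperplane $\lambda=0$. The symmetric matrix $A=\sum_i a_iG_i$ is singular, and the formula for the derivative of a determinant gives
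\[
\operatorname{trace}\bigl(\adj(A)\,G_i\bigr)=\frac{\partial\Delta}{\partial X_i}(a)=R(a)\,c_i\qquad\text{for all }i.
\]
In particular $\adj(A)\ne0$. So $A$ has rank $n-1$, and $\adj(A)=\mu vv^T$, where $\mu\in F^*$ and $v\in F^n$ spans the null space of $A$. Define $z_i$ from $v$ by \eqref{eqn_z}. Then
\[
R(a)\,c_i=\mu\,v^TG_iv=\mu\,B(z_i,z_i)^{q^i}=2\mu\,N(z_i)^{q^i},
\]
and therefore \emph{$z_i\ne0$ if and only if $c_i\ne0$}.

If $\lambda$ has a single term $c_jX_j$, then \eqref{eqn_trace} gives $W=z_jF$. Otherwise the nonzero $z_i$ are $z_j$ and $z_{j-k}$, where $j$ is the chosen index and $1\le k\le n-1$. With $\delta=z_{j-k}/z_j$ and $x=t^{q^{-j}}$, \eqref{eqn_trace} becomes
\[
z_j\,(x+\delta x^{q^k})\in W\qquad\text{for all }x\in F.
\]
It remains to show that $\bar\delta=-\delta$. Let $u$ be the vector with entries $v_r^{q^k}$. Since $Av=0$,
\[
0=u^TAv=\sum_i a_i\,B(z_{i-k},z_i)^{q^i}=a_j\,B(z_{j-k},z_j)^{q^j}.
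\]
Here the term $i=j-k$ vanishes because $n$ is odd, so that $z_{j-2k}=0$. Thus $0=B(z_{j-k},z_j)=N(z_j)(\delta+\bar\delta)$. Hence $\delta^{q^n-1}=-1$, and $W=z_jW_{\delta,k}$ by comparing dimensions.
\end{proof}

\begin{thm}\label{thm_typeC}
Let $q$ be odd and $n$ an odd prime, with $n=3$ or $q>2n^4$. Every type $\cC$ spread of $\F_{q^{2n}}$ with kernel $\F_q$ is isomorphic to the orbit of $W_{\delta,k}$ under $\la\beta\ra$, for some $\delta$ and $k$ with $\delta^{q^n-1}=-1$ and $1\le k\le n-1$.
\end{thm}
\begin{proof}
By Lemma \ref{lemma_basic}(1),(3) and Lemma \ref{lemma_key}, we may rescale so that some $W_{\delta,k}$ is a component. By Lemma \ref{lemma_basic}(4), its orbit under $\la\beta\ra$ is the whole spread.
\end{proof}

\begin{thm}\label{thm_typeH}
Let $q$ be odd and $n$ an odd prime, with $n=3$ or $q>2n^4$. Every type $\cH$ spread of $\F_{q^{2n}}$ with kernel $\F_q$ is isomorphic to the orbit of $W_{\delta,k}$ under the group generated by $\beta^2$ and $\psi:z\mapsto\eta z^{q^n}$, where $\delta^{q^n-1}=-1$, $1\le k\le n-1$, and $\eta$ is a nonsquare of $\F_{q^{2n}}$ with $\eta^{(1+q^n)(q^k-1)}=1$. One can always take $\eta=\beta$.
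\end{thm}
\begin{proof}
As before, we may assume that $W=W_{\delta,k}$ is a component of the spread $\cS$. The group $G$ is transitive on the two orbits of its normal subgroup $\la\beta^2\ra$, so $G/\la\beta^2\ra$ has even order. This quotient embeds in the cyclic group $\Aut(E)$, whose only involution is $z\mapsto\bar z$. Hence $G$ contains a map $\psi:z\mapsto\eta\bar z$. Its square is multiplication by $N(\eta)$, so $N(\eta)\in\la\beta^2\ra\cap F=\F_q^*$, that is, $\eta\in\la\beta\ra$. After composing $\psi$ with a power of $\beta^2$, we have $\eta=1$ or $\eta=\beta$.

Suppose that $\eta=1$, so that $\overline W$ is a component. For nonzero $x\in W$, the element $u_x=\bar x/x$ has norm $1$, so $u_xW$ is a component. It contains $\bar x$, and hence equals $\overline W$. For nonzero $x,y\in W$, the quotient $u_x/u_y$ therefore stabilizes $W$. It lies in $F$ and has norm $1$, so it is $\pm1$. But $u_x=-u_y$ means $B(x,y)=0$, which Lemma \ref{lemma_basic}(3) excludes. So $u_x=u_y$, that is, $x/y\in F$, and $W$ is an $F$-line. This is a contradiction.

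Thus $\eta=\beta$. As $N(\beta)$ generates $\F_q^*$ and $n$ is odd, $N(\beta)$ is a nonsquare of $F$. So $\beta$ is a nonsquare of $E$, and $\beta^{(1+q^n)(q^k-1)}=1$.

It remains to check that $W$ and $\psi(W)$ lie in different orbits of $\la\beta^2\ra$. We have
\[
N(x+\delta x^{q^k})=M(x^2),\qquad\text{where }M(s)=s-\delta^2s^{q^k}.
\]
The $\F_q$-linear map $M:F\to F$ is injective, because $\delta^2$ is a nonsquare of $F$, whereas $s^{1-q^k}$ is a square for every $s\in F^*$. The nonzero vectors of $\beta^{2i}W$ have norms $M(N(\beta)^{2i}x^2)$, and those of $\psi(W)$ have norms $M(N(\beta)x^2)$, with $x\in F^*$. The arguments of $M$ are squares in the first case and nonsquares in the second. So $\psi(W)\ne\beta^{2i}W$ for all $i$, and $\cS$ is the orbit of $W$ under $\la\beta^2,\psi\ra$.
\end{proof}

\section{$\cC$-planes of even order and dimension three or four}

In this section $q$ is even, and $W$ is a component of a type $\cC$ spread with kernel $\F_q$. By Lemma \ref{lemma_basic}(2), $N$ is a bijection from $W$ to $F$. In characteristic two, $B(x,y)=0$ if and only if $x$ and $y$ lie on a common $F$-line. Put $T_0=\{t\in F:\Tr(t)=0\}$.

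\begin{lemma}\label{lemma_hyperplane}
If some $F$-line meets $W$ in dimension at least $n-1$, then $n$ is odd and $W=\alpha(T_0\oplus\F_q\zeta)$ for some $\alpha,\zeta\in E^*$ with $\zeta+\bar\zeta=1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma_basic}(1), the intersection has dimension exactly $n-1$. Every hyperplane of $F$ is a multiple of $T_0$, so after rescaling $W=T_0\oplus\F_q\zeta$ with $b=\zeta+\bar\zeta\ne0$. On $T_0$ the norm is the squaring map, which permutes $T_0$. Since $N$ is injective on $W$, we get
\[
0\ne\Tr N(t+\zeta)=\Tr(bt)+\Tr N(\zeta)\qquad\text{for all }t\in T_0 .
\]
So the linear form $t\mapsto\Tr(bt)$ vanishes on $T_0$, that is, $b\in\F_q^*$. Replacing $\zeta$ by $\zeta/b$, we have $b=1$. Now $\zeta+1=\bar\zeta$ has the same norm as $\zeta$, so it is not in $W$. Hence $1\notin T_0$, and $n$ is odd.
\end{proof}

\begin{thm}\label{thm_four}
For even $q$, no spread of $\F_{q^8}$ with kernel $\F_q$ is of type $\cC$.
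\end{thm}
\begin{proof}
Let $n=4$ and $a\in F^*$. The quadratic form $\Tr(aN(x))$ has exactly $q^3$ zeros on $W$, while a form with nondegenerate polar form has $q^3\pm(q^2-q)$ zeros \cite[Section 6.2]{ff}. So all the alternating forms $\Tr(aB(x,y))$ on $W$ are degenerate, and the radicals of the nonzero ones are lines of $\PG(W)=\PG(3,q)$. Any two of these lines meet, since otherwise the sum of the two forms would be nondegenerate. The lines are therefore concurrent or coplanar.

If they pass through a point $\F_qx$, then $B(x,W)=0$ and $W=xF$. If they lie in a plane $H$, then each form vanishes on $H\times H$, hence so does $B$, and $H$ lies in an $F$-line. Both cases contradict Lemma \ref{lemma_hyperplane}.
\end{proof}

\begin{thm}\label{thm_three}
For even $q$, every type $\cC$ spread of $\F_{q^6}$ with kernel $\F_q$ is isomorphic to the orbit of $T_0\oplus\F_q\zeta$ under $\la\beta\ra$, for some $\zeta$ with $\zeta+\bar\zeta=1$.
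\end{thm}
\begin{proof}
By Lemma \ref{lemma_hyperplane} and Lemma \ref{lemma_basic}(4), it suffices to find an $F$-line meeting $W$ in dimension at least $2$. The three vectors of a basis of $W$ are dependent over $F$, so we can choose $v\ne0$ in \eqref{eqn_z} with $z_0=0$. By \eqref{eqn_trace}, the map $\varphi(t)=z_2t+z_1t^q$ is nonzero and sends $F$ into $W$. Its kernel has at most $q$ elements. If $z_1$ and $z_2$ lie on a common $F$-line, we are therefore done.

Suppose that they do not. Then $\varphi$ is injective and $b=B(z_1,z_2)\ne0$. The binary form
\[
g(X,Y)=b^{-1}N(z_2)X^2+XY+b^{-1}N(z_1)Y^2
\]
is irreducible over $F$, since $g(x,y)=b^{-1}N(z_2x+z_1y)$ for $x,y\in F$. For $t\in F^*$ and $y\in F$ we have $N(\varphi(yt)+\varphi(t))\ne N(\varphi(yt))$, which says that
\[
g(t,t^q)\ne t^{1+q}(y+y^q).
\]
As $y+y^q$ runs through $T_0$, it follows that $\Tr\bigl(g(t,t^q)/t^{1+q}\bigr)\ne0$. Multiplying by $t^{1+q+q^2}\in\F_q^*$, we get $\Tr\bigl(g(t,t^q)t^{q^2}\bigr)\ne0$.

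Let $g_j$ be $g$ with its coefficients raised to the power $q^j$. We have shown that Lemma \ref{lemma_split} applies to
\[
P=g_0(X_0,X_1)X_2+g_1(X_1,X_2)X_0+g_2(X_2,X_0)X_1 ,
\]
so $P$ has three linear factors over $F$. Since $P$ has degree at most $2$ in $X_2$, one of them does not involve $X_2$. This factor divides the coefficient of $X_2$ in $P$, which is $g(X_0,X_1)+2X_0X_1=g(X_0,X_1)$. This contradicts the irreducibility of $g$.
\end{proof}

With $\delta=(\zeta+1)^{-1}$ we have $\delta(T_0\oplus\F_q\zeta)=T_0\delta\oplus\F_q(1+\delta)$ and $\delta^{-1}+\delta^{-q^3}=1$. So the spreads in Theorem \ref{thm_three} are those of \cite[Remark 5.5]{feng}, which go back to Kantor \cite{kantor_even}.

We close with a remark on the range of the odd order theorems. The primality of $n$ and the bound on $q$ are needed only to split $\Delta$ by Lemma \ref{lemma_split}. Theorems \ref{thm_typeC} and \ref{thm_typeH} make no claim for $n\ge5$ and $q\le2n^4$, and any improvement of the bound in Theorem \ref{thm_points}(2) carries over to them directly.

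\end{document}
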